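\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\cL}{\mathscr L}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}

\title{\bf An elementary proof of the convergence rate of the EM algorithm for SDEs with bounded measurable drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the strong convergence rate obtained by Bao, Huang and Zhang for the Euler--Maruyama algorithm with an irregular drift and a Lipschitz, uniformly elliptic diffusion coefficient. The proof uses two explicit Gaussian correctors, one integration by parts, and the observation that the error is unlikely to double quickly. It needs no integrability or regularity of the drift, and it yields the order $1/2$, in all moments, for every bounded Borel drift.
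\end{abstract}

\section{Introduction and Main Results}

For stochastic differential equations (SDEs) with Lipschitz coefficients, the Euler--Maruyama (EM) scheme has strong order $1/2$, and in general no more; see \cite{KP,JP}. If the noise is non-degenerate, a bounded measurable drift is enough for well-posedness \cite{Zv,Ver} and for convergence of the scheme in probability \cite{GK}. The first rates for irregular drifts required additional structure; see e.g.\ \cite{NT} for one-sided Lipschitz drifts, \cite{BHY} for H\"older--Dini drifts, and \cite{LS} for piecewise Lipschitz drifts.

Bao, Huang and Zhang \cite{BHZ} obtained a rate in any dimension for bounded integrable drifts with an averaged modulus of continuity. Their proof rests on Gaussian bounds for the transition densities of the solution and of the scheme, Krylov and Khasminskii estimates, maximal $L^p$-regularity for a parabolic equation, the Hardy--Littlewood maximal inequality, and a stochastic Gronwall lemma. Later work added stochastic sewing to the PDE approach. Dareiotis, Gerencs\'er and L\^e \cite{DGL} reached the order $1/2-\varepsilon$ for bounded measurable drifts and $C^2$ diffusion coefficients. Bounds of order $1/2$ up to logarithms, for time-dependent coefficients, appear in \cite{LL} (integrable drifts, with an additional taming error) and \cite{WHLY} (Dini drifts). Our aim is to prove the theorem of \cite{BHZ} with none of these tools.

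Let $W$ be an $m$-dimensional Brownian motion on a filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ satisfying the usual conditions. Let $X$ be a continuous adapted solution of
\begin{equation}\label{sde}
\dd X_t=b(X_t)\,\dd t+\sigma(X_t)\,\dd W_t,\qquad X_0=x_0\in\R^d,
\end{equation}
where $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^d\otimes\R^m$ satisfy the following conditions.
\begin{enumerate}
\item[{\bf (H1)}] $b$ is Borel and $\|b\|_\infty:=\sup_x|b(x)|<\infty$.
\item[{\bf (H2)}] With $a:=\sigma\sigma^*$, there are $\breve\lambda_0,\hat\lambda_0,L_0>0$ such that
\[
\breve\lambda_0 I\le a(x)\le\hat\lambda_0 I,\qquad \|\sigma(x)-\sigma(y)\|_{\rm HS}\le L_0|x-y|,\qquad x,y\in\R^d.
\]
\end{enumerate}
Uniqueness for \eqref{sde} will not be used. For $\delta>0$ and $t_\delta:=\lfloor t/\delta\rfloor\delta$, the EM scheme is
\[
\dd X^{(\delta)}_t=b(X^{(\delta)}_{t_\delta})\,\dd t+\sigma(X^{(\delta)}_{t_\delta})\,\dd W_t,\qquad X^{(\delta)}_0=x_0 .
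\]

\begin{thm}\label{th1}
Assume {\bf (H1)} and {\bf (H2)}. For every $\beta>0$ there is a constant $C_\beta$, depending only on $\beta,d,\breve\lambda_0,\hat\lambda_0$, such that for all $T,\delta>0$,
\begin{equation}\label{main}
\E\Big(\sup_{0\le t\le T}|X_t-X^{(\delta)}_t|^\beta\Big)\le C_\beta\,\e^{C_\beta(\|b\|_\infty^2+L_0^2)T}\,\delta^{\beta/2}.
\end{equation}
\end{thm}

The hypotheses of \cite[Theorem 1.1]{BHZ} are {\bf (H1)}, {\bf (H2)} and the following two.
\begin{enumerate}
\item[{\bf (H3)}] $|b|^2\in L^p(\R^d)$ for some $p>d/2$.
\item[{\bf (H4)}] For some $\alpha>0$ and some continuous, locally integrable $\phi\ge0$,
\[
s^{-d/2}\int_{\R^d}|b(x+y)-b(x+z)|^2\e^{-|x|^2/s}\,\dd x\le\phi(s)|y-z|^\alpha,\qquad y,z\in\R^d,\ s>0 .
\]
\end{enumerate}
Both main results of that paper follow from Theorem \ref{th1}.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{BHZ}}]\label{th2}
Assume {\bf (H1)}, {\bf (H2)} and {\bf (H4)}. Let $T>0$, $\beta\in(0,2)$ and $q>2$, and write $\nu:=\frac\beta2(1\wedge\frac\alpha2)$ and $\gamma_0:=(1-\frac1q-\frac d{2p})^{-1}$. If {\bf (H3)} holds, there are $C_1,C_2>0$ such that
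\[
\E\Big(\sup_{0\le t\le T}|X_t-X^{(\delta)}_t|^\beta\Big)\le C_1\e^{C_2(1+\||b|^2\|_{L^p}^{\gamma_0})}\delta^{\nu},\qquad\delta\in(0,1).
\]
Without {\bf (H3)}, for any $p>2$ with $\frac dp+\frac1q<1$, the same holds with the right-hand side replaced by $C_1\{\exp(C_2(-\nu\log\delta)^{d\gamma_0/(2p)})+1\}\delta^\nu$.
\end{thm}

Compared with Theorem \ref{th2}, Theorem \ref{th1} drops {\bf (H3)} and {\bf (H4)}, covers all moments, and always gives the order $1/2$. We have not found this exact order in the literature for bounded measurable drifts. Whether $\sqrt\delta$ is the right scale in that case is raised as a question at the end of \cite[Section 2]{DGL2}.

The proof has three ingredients. First, an explicit time integral $u$ of Gaussian averages removes the irregular drift from $X$, and the Riemann sum of the same integral removes it from the scheme. Hence $b(X^{(\delta)}_t)-b(X^{(\delta)}_{t_\delta})$ is never estimated, and no density bound is needed. Second, an integration by parts controls the second derivatives of a smoothed version of $u$. Third, we study the error only while it passes from a level $r$ to $2r$. Only one spatial scale is then relevant, so no maximal function is needed, and a second-moment bound replaces the exponential estimates and the Gronwall lemma. We use only It\^o's formula, optional sampling, the Burkholder--Davis--Gundy (BDG) inequality and the monotone class theorem.

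Several of these devices have a history. Removing the drift by a corrector is due to Zvonkin and Veretennikov \cite{Zv,Ver}, and it underlies \cite{BHZ,DGL,LL}. The Gaussian kernel frozen at the integration variable is Levi's parametrix. We use it at the level of the potential operator, as Bass and Perkins \cite{BP} do; for its use with EM schemes see \cite{GK,KM,LM}. Extracting a martingale from a Markov chain through a Poisson equation is Gordin's method \cite{Go}. The integration by parts is the classical one behind $W^{2,2}$ estimates \cite{LU}. Iterating a conditional estimate over successive levels is familiar from the John--Nirenberg inequality, which was applied to EM schemes in \cite{Le}.

Section \ref{sec2} proves Theorem \ref{th1}, and Section \ref{sec3} deduces Theorem \ref{th2}. Section \ref{sec4} gives two examples. The Appendix verifies the elementary Gaussian estimates that we use.

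\section{Proof of Theorem \ref{th1}}\label{sec2}

We prepare four lemmas under the normalization
\begin{equation}\label{norm}
\|b\|_\infty\le\eta,\qquad L_0\le\eta,\qquad \delta=1/N\ \text{ for an integer }N\ge1,
\end{equation}
where $\eta\in(0,1]$ is small. Scaling will remove \eqref{norm} at the end. The letter $C$ denotes constants depending only on $d,\breve\lambda_0,\hat\lambda_0$, and in particular not on $\eta$ or $N$. We write $|\cdot|$ for the Euclidean norm of vectors and tensors, $\|\cdot\|_\infty$ for the supremum over all points, and $A:B=\sum_{i,j}A_{ij}B_{ij}$. Operators act on vector-valued functions componentwise. Put
\[
Y:=X^{(\delta)},\quad Z:=X-Y,\quad \cL:=\tfrac12a:\nabla^2+b\cdot\nabla,\quad Qh(x):=\E\,h\big(x+\delta b(x)+\sigma(x)W_\delta\big).
\]

Let $\Gamma_A$ be the centred Gaussian density with covariance $A$, and let $G_t:=\Gamma_{4\hat\lambda_0tI}$. For bounded Borel $h$ and $t,s\in[0,1]$ with $t+s>0$, define
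\[
P_{t,s}h(x):=\int_{\R^d}\Gamma_{ta(y)+sa(x)}\big(x+sb(x)-y\big)h(y)\,\dd y,\qquad H_{t,s}h:=(\partial_s-\partial_t)P_{t,s}h .
\]
Write $P_t:=P_{t,0}$, $H_t:=H_{t,0}$ and $P_0h:=h$. Differentiating the Gaussian density (see the Appendix) gives, for $t\in(0,1]$, $s\in[0,1]$ and $0\le j\le3$,
\begin{gather}
\cL P_th=\partial_tP_th+H_th,\qquad QP_th=P_{t,\delta}h\quad(\text{the latter also for }t=0),\label{G1}\\
|P_th|\le C\,G_t*|h|,\qquad |H_th|\le C\eta\,t^{-1/2}\,G_t*|h|,\label{G2}\\
t^{j/2}\|\nabla^jP_th\|_\infty+t^2\|\partial_t^2P_th\|_\infty+(t+s)^{3/2}\|\partial_sH_{t,s}h\|_\infty\le C\|h\|_\infty.\label{G3}
\end{gather}
Finally, set
\[
Rh:=\int_0^1P_th\,\dd t,\qquad Kh:=\int_0^1H_th\,\dd t .
\]

\begin{lem}\label{lem1}
For every bounded Borel $h$, the process
\[
Rh(X_t)-\int_0^t(P_1h-h+Kh)(X_s)\,\dd s
\]
is a continuous martingale.
\end{lem}

\begin{proof}
Continuity holds because $Rh$ is Lipschitz by \eqref{G3}. For $\varepsilon\in(0,1)$, the function $R_\varepsilon h:=\int_\varepsilon^1P_th\,\dd t$ belongs to $C_b^2$, and \eqref{G1} gives
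\begin{equation}\label{Leps}
\cL R_\varepsilon h=P_1h-P_\varepsilon h+\int_\varepsilon^1H_th\,\dd t .
\end{equation}
By It\^o's formula, $R_\varepsilon h(X_t)-\int_0^t\cL R_\varepsilon h(X_s)\,\dd s$ is a martingale. If $h$ is continuous, then
\[
P_\varepsilon h(x)=\int_{\R^d}\Gamma_{a(x-\sqrt\varepsilon z)}(z)\,h(x-\sqrt\varepsilon z)\,\dd z\longrightarrow h(x)\qquad(\varepsilon\downarrow0)
\]
boundedly, and the claim follows from \eqref{G2} by dominated convergence. Again by \eqref{G2}, the class of $h$ for which the claim holds is closed under bounded pointwise limits. It therefore contains all bounded Borel functions.
\end{proof}

By \eqref{G2}, $\|Kh\|_\infty\le C\eta\|h\|_\infty$. From now on $\eta$ is so small that this is at most $\frac12\|h\|_\infty$. Then $f:=\sum_{n\ge0}K^nb$ is a bounded Borel function with
\[
f-Kf=b,\qquad \|f\|_\infty\le2\eta .
\]
Define
\[
u:=\int_0^1P_tf\,\dd t,\qquad v:=\delta\sum_{k=0}^{N-1}P_{k\delta}f,\qquad g:=P_1f .
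\]
From \eqref{G3} and from Lemma \ref{lem1} with $h=f$, we obtain
\begin{equation}\label{u}
\|\nabla u\|_\infty+\|\nabla g\|_\infty\le C\eta,\qquad X_t+u(X_t)-\int_0^tg(X_s)\,\dd s\ \text{ is a martingale}.
\end{equation}
So $u$ replaces the drift $b$ by the Lipschitz drift $g$. The next lemma shows that $v$ does the same for the scheme.

\begin{lem}\label{lem2}
We have $\|u-v\|_\infty\le C\delta$ and $\|\delta b+Qv-v-\delta g\|_\infty\le C\delta^{3/2}$.
\end{lem}

\begin{proof}
For $1\le k\le N-1$, the error bound for the midpoint rule and \eqref{G3} give
\[
\Big|\delta P_{k\delta}f-\int_{(k-1/2)\delta}^{(k+1/2)\delta}P_tf\,\dd t\Big|\le C\delta^3(k\delta)^{-2}=C\delta k^{-2}.
\]
The remaining parts of $v$ and $u$ are $\delta f$ and the integrals over $[0,\delta/2]$ and $[1-\delta/2,1]$. Each is at most $C\delta$. Summing over $k$ proves the first bound.

For the second, integrate the derivative of $P_{t,s}f$ along the segment $t+s=(k+1)\delta$. By \eqref{G1},
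\[
QP_{k\delta}f-P_{(k+1)\delta}f=P_{k\delta,\delta}f-P_{(k+1)\delta,0}f=\int_{k\delta}^{(k+1)\delta}H_{t,s(t)}f\,\dd t,\qquad s(t):=t_\delta+\delta-t\in(0,\delta].
\]
Summing over $0\le k\le N-1$ yields
\[
\delta^{-1}(Qv-v)=g-f+\int_0^1H_{t,s(t)}f\,\dd t=g-b+\int_0^1\big(H_{t,s(t)}f-H_{t,0}f\big)\,\dd t .
\]
By \eqref{G3}, the last integral is bounded by $C\int_0^\delta\int_0^1(t+s)^{-3/2}\,\dd t\,\dd s\le C\sqrt\delta$.
\end{proof}

The second derivatives of $u$ need not be bounded. For $r>0$, we smooth $u$ at scale $r$ by setting
\[
w:=\int_{r^2\wedge1}^1P_tf\,\dd t,\qquad \varphi:=|\nabla^2w|^2 .
\]
By \eqref{G3}, $w\in C_b^3$ and
\begin{equation}\label{w}
\|\nabla u-\nabla w\|_\infty\le C\eta r,\qquad \|\nabla^3w\|_\infty\le C\eta/r .
\end{equation}

\begin{lem}\label{lem3}
For every $r>0$ and every bounded stopping time $\tau$,
\[
\E\Big(\int_\tau^{\tau+2}\varphi(X_s)\,\dd s\,\Big|\,\F_\tau\Big)\le C\eta^2 .
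\]
\end{lem}

\begin{proof}
We may assume $r<1$, since otherwise $w=0$. Treating one component at a time, we may also assume that $w$ is scalar. By \eqref{Leps}, \eqref{G2} and \eqref{G3}, both $\cL w$ and $\nabla w$ are bounded by $C\eta$. Hence
\begin{equation}\label{trace}
\|a:\nabla^2w\|_\infty\le C\eta .
\end{equation}
Fix $z\in\R^d$ and put $\psi:=\nabla w-\nabla w(z)$. By \eqref{G3} and $\min(A,B)\le A^{1/4}B^{3/4}$,
\begin{equation}\label{holder}
|\psi(x)|\le C\eta\int_0^1\min\big(t^{-1/2},|x-z|t^{-1}\big)\,\dd t\le C\eta|x-z|^{3/4}.
\end{equation}

Now fix $t\in(0,1]$ and put $\chi:=G_t(\cdot-z)$. The function $\chi a$ is Lipschitz, with $|\nabla(\chi a)|\le C\chi\,(1+|x-z|/t)$ almost everywhere. Multiply the identity
\[
\sum_k\partial_{ik}w\,\partial_{jk}w=\partial_{ij}w\,\Delta w+\sum_k\partial_k(\psi_j\,\partial_{ik}w)-\partial_i(\psi_j\,\Delta w)
\]
by $\chi a_{ij}$, sum over $i,j$, and integrate the last two terms by parts. Ellipticity, \eqref{trace} and \eqref{holder} give
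\begin{align*}
\breve\lambda_0\int\chi\varphi\,\dd x&\le\int\chi\,(a:\nabla^2w)\,\Delta w\,\dd x+C\int|\nabla(\chi a)|\,|\psi|\sqrt\varphi\,\dd x\\
&\le C\eta\int\chi\sqrt\varphi\,\big(1+|x-z|^{3/4}+t^{-1}|x-z|^{7/4}\big)\,\dd x
\le C\eta\,t^{-1/8}\Big(\int\chi\varphi\,\dd x\Big)^{1/2}.
\end{align*}
The last step uses the Cauchy--Schwarz inequality and the moments of the Gaussian density $\chi$. Since $\varphi$ is bounded and $z$ is arbitrary, we conclude that $\|G_t*\varphi\|_\infty\le C\eta^2t^{-1/4}$.

By \eqref{G2}, the functions $R\varphi$, $P_1\varphi$ and $K\varphi$ are therefore bounded by $C\eta^2$. Apply Lemma \ref{lem1} with $h=\varphi$, and use optional sampling at $\tau$ and $\tau+2$.
\end{proof}

We can now show that the error is unlikely to double within one unit of time.

\begin{lem}\label{lem4}
There is $C_0=C_0(d,\breve\lambda_0,\hat\lambda_0)$ such that, for every $r\ge\sqrt\delta/\eta$ and every bounded stopping time $\tau$ with $|Z_\tau|\le r$,
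\[
\PP\Big(\sup_{\tau\le t\le\tau+1}|Z_t|\ge2r\,\Big|\,\F_\tau\Big)\le C_0\eta^2 .
\]
\end{lem}

\begin{proof}
We use $\delta\le\sqrt\delta\le\eta r$ throughout. Write $\E_k:=\E(\cdot\,|\F_{k\delta})$ and $\E_\tau:=\E(\cdot\,|\F_\tau)$, and set
\[
V_t:=X_t+u(X_t)-Y_t-v(Y_t),\qquad D_k:=V_{(k+1)\delta}-V_{k\delta}.
\]

\emph{Step 1: one time step.} We claim that, on the event $\{|Z_{k\delta}|\le2r\}$,
\begin{equation}\label{step}
|\E_kD_k|\le C\eta r\delta,\qquad \E_k|D_k|^2\le Cr^2\,\E_k\int_{k\delta}^{(k+1)\delta}\big(\eta^2+\varphi(X_s)\big)\,\dd s .
\end{equation}
Put $x:=X_{k\delta}$, $y:=Y_{k\delta}$, $\xi:=X_{(k+1)\delta}-x$ and $\zeta:=Z_{(k+1)\delta}-Z_{k\delta}$. The coefficients are bounded, so for $s\in[k\delta,(k+1)\delta]$,
\[
\E_k|X_s-x|^2\le C\delta,\qquad \E_k|\xi|^4\le C\delta^2,\qquad \E_k|X_s-y|^2\le Cr^2 .
\]
By \eqref{u} and Lemma \ref{lem2},
\[
|\E_kD_k|\le\E_k\int_{k\delta}^{(k+1)\delta}|g(X_s)-g(y)|\,\dd s+C\delta^{3/2}\le C\eta r\delta,
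\]
which is the first claim.

For the second, It\^o's isometry gives
\[
\E_k|\zeta|^2\le C\delta^2+2\eta^2\int_{k\delta}^{(k+1)\delta}\E_k|X_s-y|^2\,\dd s\le C\eta^2r^2\delta .
\]
We have $Y_{(k+1)\delta}=y+\xi-\zeta$. Since $u$ is Lipschitz and $\|u-v\|_\infty\le C\delta$,
\[
|D_k|\le C(|\zeta|+\delta)+|Su|,\qquad\text{where } Sh:=h(x+\xi)-h(x)-h(y+\xi)+h(y).
\]
By \eqref{w}, $|S(u-w)|\le C\eta r|\xi|$ and
\begin{align*}
|Sw|&\le|\xi|\,|x-y|\int_0^1\!\!\int_0^1\big|\nabla^2w\big(x+\theta\xi+\theta'(y-x)\big)\big|\,\dd\theta\,\dd\theta'\\
&\le2r|\xi|\Big(\sqrt{\varphi(x)}+\frac{C\eta}{r}\big(|\xi|+2r\big)\Big).
\end{align*}
Together these bounds give $\E_k|D_k|^2\le Cr^2\delta(\eta^2+\varphi(x))$. Finally, \eqref{w} implies $\varphi(x)\le2\varphi(X_s)+C\eta^2r^{-2}|X_s-x|^2$. Thus $\varphi(x)\le2\E_k\varphi(X_s)+C\eta^2$ for $s\in[k\delta,(k+1)\delta]$, and \eqref{step} follows.

\emph{Step 2: summation.} Let
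\[
\rho:=(\tau+1)\wedge\inf\{t\ge\tau:|Z_t|\ge2r\},\qquad B_k:=\{\tau\le k\delta<\rho\}.
\]
Let $\tau':=\lceil\tau/\delta\rceil\delta$ and $\rho':=\lceil\rho/\delta\rceil\delta$. These are stopping times, with $\rho'\le\tau+2$, and
\[
V_{\rho'}-V_{\tau'}=\sum_k\mathbf 1_{B_k}D_k .
\]
At most $N$ of the events $B_k$ occur, and $|Z_{k\delta}|\le2r$ on $B_k$. For $A\in\F_\tau$ we have $A\cap B_k\in\F_{k\delta}$, so the variables $\mathbf 1_{B_k}(D_k-\E_kD_k)$ are orthogonal under $\E_\tau$. Hence, by \eqref{step} and Lemma \ref{lem3},
\[
\E_\tau|V_{\rho'}-V_{\tau'}|^2\le2(N\cdot C\eta r\delta)^2+Cr^2\,\E_\tau\int_\tau^{\tau+2}\big(\eta^2+\varphi(X_s)\big)\,\dd s\le C\eta^2r^2 .
\]

It remains to pass from $V$ at grid times to $Z$ at $\tau$ and $\rho$. By \eqref{u} and Lemma \ref{lem2},
\[
|V_t-V_s|\le C\big(|X_t-X_s|+|Y_t-Y_s|+\delta\big),\qquad |V_t-Z_t|\le C\eta|Z_t|+C\delta .
\]
Since $\tau'-\tau$ and $\rho'-\rho$ lie in $[0,\delta]$, the first inequality and It\^o's isometry give
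\[
\E_\tau|V_{\tau'}-V_\tau|^2+\E_\tau|V_{\rho'}-V_\rho|^2\le C\delta\le C\eta^2r^2 .
\]
The second gives $|V_t-Z_t|\le C\eta r$ for $t\in\{\tau,\rho\}$. Therefore $\E_\tau|Z_\rho-Z_\tau|^2\le C\eta^2r^2$. On the event in the statement, $|Z_\rho-Z_\tau|\ge r$, so Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
Fix $\eta\in(0,1]$ small enough for the construction of $f$ and such that $C_0\eta^2\le2^{-\beta-2}$. Put $\mu:=(\beta+2)\log2$.

Assume first that \eqref{norm} holds. For $n\ge0$, let
\[
r_n:=2^n\sqrt\delta/\eta,\qquad \tau_n:=\inf\{t\ge0:|Z_t|\ge r_n\},\qquad m_n:=\E\big(\e^{-\mu\tau_n}\mathbf 1_{\{\tau_n\le T\}}\big).
\]
Lemma \ref{lem4}, applied with $\tau=\tau_n\wedge T$ and $r=r_n$, gives
\[
m_{n+1}\le\E\Big(\e^{-\mu\tau_n}\mathbf 1_{\{\tau_n\le T\}}\big(\mathbf 1_{\{\tau_{n+1}\le\tau_n+1\}}+\e^{-\mu}\big)\Big)\le(C_0\eta^2+\e^{-\mu})\,m_n\le2^{-\beta-1}m_n .
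\]
Hence $\PP(\tau_n\le T)\le\e^{\mu T}m_n\le\e^{\mu T}2^{-(\beta+1)n}$, and
\begin{equation}\label{normalized}
\E\Big(\sup_{0\le t\le T}|Z_t|^\beta\Big)\le r_0^\beta+\sum_{n\ge0}r_{n+1}^\beta\,\PP(\tau_n\le T)\le2^{\beta+2}\eta^{-\beta}\e^{\mu T}\delta^{\beta/2}.
\end{equation}

In general, put $\kappa_0:=(\|b\|_\infty^2+L_0^2)/\eta^2$. Suppose that $\kappa_0\delta\le1$. Let $N:=\lfloor1/(\kappa_0\delta)\rfloor$ and $\kappa:=1/(N\delta)$, so that $\kappa_0\le\kappa\le2\kappa_0$. The process $\sqrt\kappa\,X_{t/\kappa}$ solves an SDE with coefficients $\kappa^{-1/2}b(\cdot/\sqrt\kappa)$ and $\sigma(\cdot/\sqrt\kappa)$, driven by $\sqrt\kappa\,W_{t/\kappa}$. Its EM scheme with step $\kappa\delta=1/N$ is $\sqrt\kappa\,Y_{t/\kappa}$. These data satisfy \eqref{norm}, with the same ellipticity constants. Applying \eqref{normalized} on $[0,\kappa T]$ and dividing by $\kappa^{\beta/2}$, we obtain
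\[
\E\Big(\sup_{0\le t\le T}|Z_t|^\beta\Big)\le2^{\beta+2}\eta^{-\beta}\e^{2\mu\kappa_0T}\delta^{\beta/2}.
\]
If instead $\kappa_0\delta>1$, the BDG inequality bounds the left-hand side by
\[
c_\beta\big(\|b\|_\infty T+\sqrt T\big)^\beta\le c_\beta\big(\kappa_0T+\sqrt{\kappa_0T}\big)^\beta\delta^{\beta/2},
\]
where $c_\beta$ depends only on $\beta,d,\hat\lambda_0$. In both cases \eqref{main} holds.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec3}

For $\delta\in(0,1)$ we have $\delta^{\beta/2}\le\delta^\nu$. The two factors that multiply $C_1\delta^\nu$ in Theorem \ref{th2} are at least $1$, whatever the value of $\gamma_0$. Both assertions thus follow from \eqref{main}, with $C_1=C_\beta\e^{C_\beta(\|b\|_\infty^2+L_0^2)T}$ and any $C_2>0$. \qed

\section{Illustrative Examples}\label{sec4}

The first example is covered by Theorem \ref{th1} but not by Theorem \ref{th2}.

\begin{exa}
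Let $d=1$ and $b=\mathbf 1_A$, where
\[
A:=\bigcup_{n\ge1}\Big\{x\in\Big[\frac1{n+1},\frac1n\Big):\lfloor2^nx\rfloor\text{ is even}\Big\}.
\]
For $s=1$, $y=2^{-n}$ and $z=0$, the left-hand side of {\bf (H4)} is at least $\e^{-1}\big(\frac1{n(n+1)}-2^{-n}\big)$. So {\bf (H4)} fails for every $\alpha>0$. Theorem \ref{th1} gives the order $1/2$ for any $\sigma$ satisfying {\bf (H2)}.
\end{exa}

\begin{exa}
Let $B$ be a Brownian motion in $\R^d$, and let $F:\R^d\to[-1,1]$ be Borel. Apply Theorem \ref{th1} in $\R^{d+1}$ with $x_0=0$, $\sigma=I$ and $b(x,x')=(0,F(x))$. The EM error is then a quadrature error, and for every $\beta>0$,
\[
\E\Big(\sup_{0\le t\le1}\Big|\int_0^t\big(F(B_s)-F(B_{s_\delta})\big)\,\dd s\Big|^\beta\Big)\le C_{\beta,d}\,\delta^{\beta/2}.
\]
This removes the factor $\sqrt{\log(1/\delta)}$ from the $L^\beta$ bound recorded in \cite[Section 2]{DGL2} and \cite{Le}.
\end{exa}

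\section{Appendix}

We verify \eqref{G1}--\eqref{G3} under \eqref{norm}.

\begin{lem}\label{gauss}
Let $0<\theta\le2$, let $A$ be symmetric with $\breve\lambda_0\theta I\le A\le\hat\lambda_0\theta I$, and let $|\xi|\le\theta$. Then, for $i\in\{0,1\}$ and $0\le j\le4$,
\[
|z|^i\,|\nabla^j\Gamma_A(z+\xi)|\le C\theta^{(i-j)/2}G_\theta(z),\qquad z\in\R^d .
\]
\end{lem}

\begin{proof}
We have $\Gamma_A(z)=(\det A)^{-1/2}\Gamma_I(A^{-1/2}z)$, and each derivative of $\Gamma_I$ is a polynomial times $\Gamma_I$. Since $|z+\xi|^2\ge\frac12|z|^2-\theta^2$, the left-hand side is at most
\[
C\theta^{(i-j-d)/2}\big(1+|z|/\sqrt\theta\big)^{i+j}\e^{-|z|^2/(4\hat\lambda_0\theta)}.
\]
Half of the exponential absorbs the polynomial factor.
\end{proof}

The second identity in \eqref{G1} follows from $\Gamma_A*\Gamma_B=\Gamma_{A+B}$, because $\sigma(x)W_\delta$ has density $\Gamma_{\delta a(x)}$. Next, recall that $\partial_t\Gamma_{A+tB}=\frac12B:\nabla^2\Gamma_{A+tB}$. On the kernel of $P_{t,s}$, therefore, $\partial_t$ acts as $\frac12a(y):\nabla^2$ and $\partial_s$ acts as $\frac12a(x):\nabla^2+b(x)\cdot\nabla$, where the derivatives fall on the argument of $\Gamma$. Thus $H_{t,s}$ has the kernel
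\[
\Big[\Big(\tfrac12\big(a(x)-a(y)\big):\nabla^2+b(x)\cdot\nabla\Big)\Gamma_{ta(y)+sa(x)}\Big]\big(x+sb(x)-y\big).
\]
At $s=0$ this is the kernel of $(\cL-\partial_t)P_t$, which proves the first identity in \eqref{G1}.

Finally, $|a(x)-a(y)|\le C\eta|x-y|$ and $|b(x)|\le\eta$. Apply Lemma \ref{gauss} with $\theta=t+s$, $z=x-y$ and $\xi=sb(x)$. It bounds the kernels of
\[
\nabla^jP_t,\qquad \partial_t^2P_t,\qquad H_{t,s},\qquad \partial_sH_{t,s}
\]
by $CG_\theta(x-y)$ times $\theta^{-j/2}$, $\theta^{-2}$, $\eta\theta^{-1/2}$ and $\theta^{-3/2}$, respectively. These bounds justify differentiation under the integral sign and give \eqref{G2} and \eqref{G3}.

\end{document}
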